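\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}_\ell}
\newcommand{\GQ}{\mathrm{G}_{\Q}}
\newcommand{\GK}{\mathrm{G}_{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tphi}{\widetilde{\varphi}}
\DeclareMathOperator{\Frob}{Frob}
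\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}

\title[CM lifts of dihedral representations]{CM lifts of dihedral Galois representations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Billerey and Nuccio, which lifts a dihedral mod~$\ell$ Galois representation to a CM newform of prescribed weight and level. The character of the form is the Teichm\"uller lift of Serre's character. This makes any twist unnecessary, and it determines the level when $\ell$ ramifies in the CM field.

Nous donnons une courte preuve d'un th\'eor\`eme de Billerey et Nuccio sur les rel\`evements CM des repr\'esentations di\'edrales modulo~$\ell$. Le caract\`ere de la forme obtenue est le rel\`evement de Teichm\"uller de celui de Serre, ce qui \'evite toute torsion et d\'etermine le niveau dans le cas ramifi\'e.
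\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$, regard $\Qbar$ as a subfield of $\C$, and choose an embedding $\Qbar\hookrightarrow\Qbar_\ell$. It defines a place $v$ of $\Qbar$, with residue field $\Fbar$. A continuous irreducible representation $\rho\colon\GQ\to\GL_2(\Fbar)$ of the absolute Galois group of $\Q$ \emph{arises from} a newform $g$ if it is isomorphic to the reduction of the $v$-adic representation of $g$. Serre \cite[\S\S1--2]{Ser87} attaches to $\rho$ a weight $k(\rho)$, a level $N(\rho)$ prime to $\ell$, and a character $\varepsilon(\rho)$ modulo $N(\rho)$. They satisfy $\det\rho=\varepsilon(\rho)\chi^{k(\rho)-1}$, where $\chi$ is the mod~$\ell$ cyclotomic character.

Call $\rho$ \emph{dihedral} if its image in $\PGL_2(\Fbar)$ is a dihedral group of order $2n\geq6$. The preimage of the cyclic subgroup of order $n$ is then the absolute Galois group $\GK$ of a quadratic field $K$. A newform $\sum c_mq^m$ has \emph{complex multiplication} (CM) by an imaginary quadratic field if $c_p=0$ for almost all primes $p$ inert in that field.

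The modularity of odd dihedral representations is classical; see \cite{Wie04} for a treatment with optimal weight and level. Billerey and Nuccio \cite[Th\'eor\`eme~1.1]{BN18} showed that one can ask for a CM form of weight $k(\rho)$, and they determined its level. This extended results of Chen \cite{Che02} and Nualart \cite{Nua11} in weight~$2$. More recently, Dieulefait, Gonz\'alez and Lario \cite[\S3]{DGL25} gave an elementary construction of CM lifts under weaker hypotheses. Their theorem concerns weight~$2$ and does not specify the level.

Our purpose is to give a simpler proof of the theorem of Billerey and Nuccio. We obtain it in the following slightly sharper form.

\begin{theorem}\label{thm:main}
Let $\rho$ be dihedral, and assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the field $K$ is imaginary;
\item $\ell\geq5$ and $2\leq k(\rho)\leq\ell-1$.
\end{enumerate}
Then $\rho$ arises from a newform $g$ with CM by $K$, of weight $k(\rho)$ and of level
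\[
N'=\begin{cases}
N(\rho)&\text{if $\ell$ is unramified in $K$,}\\
\ell^2N(\rho)&\text{if $\ell$ ramifies in $K$.}
\end{cases}
\]
Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\ell$ ramifies in $K$, then $\ell=2k(\rho)-1$ or $\ell=2k(\rho)-3$;
\item the character of $g$ is the Teichm\"uller lift of $\varepsilon(\rho)$. In particular, it is trivial when $\varepsilon(\rho)$ is.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[label=\arabic*.]
\item In \cite{BN18}, assertion (b) treats only the case $\varepsilon(\rho)=1$, and gives a form whose level divides $N'$. Remark~\ref{rem:minimal} below shows that $N'$ is always the least possible level.

\item As in \cite{BN18}, the form $g$ is the theta series of a Hecke character $\delta$. The proof is simpler at three points.
\begin{itemize}
\item We obtain $\delta$ by extending a homomorphism with values in a divisible group. This replaces the id\`elic construction of \cite[\S2]{BN18}, with its auxiliary $\ell$-adic character and its appeals to Weil's rationality theorem and to compactness.
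\item The character of $g$ has order prime to $\ell$, so it is determined by its reduction. This replaces the twisting argument of \cite[\S3.4]{BN18} and the two lemmas on conductors that it requires.
\item We find the character \emph{before} the level. When $\ell$ ramifies in $K$, the factor $\ell^2$ then follows from (b), and the two local computations made for this case in \cite{BN18} disappear.
\end{itemize}

\item Several ingredients are borrowed. Our formula $\delta=\alpha\psi^{k-1}$ is the familiar one for a CM Hida family, used here without assuming that $\ell$ splits; see \cite[\S7.6]{Hid93} and \cite{DLR19}. In weight~$2$, a lift is built from its values on principal ideals in \cite[Theorem~3.2]{DGL25}, and the remark following that theorem notes when the resulting form has trivial character. Lemma~\ref{lem:local} condenses the part of \cite[\S3.1]{BN18} that we still need, and Lemma~\ref{lem:conductor} is a known formula, quoted there from Taguchi. We prove both.
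\end{enumerate}
\end{remarks}

Section~\ref{sec:lift} fixes our conventions on Hecke characters and constructs $\delta$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} works out an example by hand.

\section{A lifting proposition for characters}\label{sec:lift}

Let $K\subset\Qbar$ be an imaginary quadratic field, with ring of integers $\OO_K$, discriminant $-D_K$ and quadratic character $\varepsilon_K$. Let $\fl$ be the prime of $K$ below $v$. For a prime $\fp$ of $K$, we write $\OO_\fp$ for the completion of $\OO_K$. The local reciprocity map $\rec_\fp$ is normalized to send uniformizers to arithmetic Frobenius elements.

\subsection{}
A \emph{Hecke character of type $r$} modulo $\fm$ is a homomorphism $\delta$ from the group of fractional ideals prime to $\fm$ to $\Qbar^\times$ such that
\begin{equation}\label{eq:hecke}
\delta(a\OO_K)=a^{r}\prod_{\fp\mid\fm}\delta_\fp(a)^{-1}
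\qquad\text{for all $a\in K^\times$ prime to $\fm$,}
\end{equation}
where each $\delta_\fp$ is a character of $\OO_\fp^\times$ factoring through $(\OO_\fp/\fm\OO_\fp)^\times$. We put $\delta_\fp=1$ for $\fp\nmid\fm$. The conductor $\ff_\delta$ is the product of the conductors of the $\delta_\fp$. There is a unique extension of $\delta$ to a Hecke character modulo $\ff_\delta$. It has the same $\delta_\fp$, and we always identify $\delta$ with it.

The following classical result can be found in \cite[Theorem~4.8.2]{Miy89} or \cite[\S3]{Rib77}.

\begin{theorem}[Hecke, Shimura]\label{thm:hecke}
Let $\delta$ be a Hecke character of type $k-1\geq1$. The series
$g_\delta=\sum_{\fa}\delta(\fa)q^{\Norm\fa}$, taken over the integral ideals prime to $\ff_\delta$, is a newform with CM by $K$. It has weight $k$, level $D_K\Norm\ff_\delta$ and character
\begin{equation}\label{eq:character}
\varepsilon(m)=\varepsilon_K(m)\prod_{\fp\mid\ff_\delta}\delta_\fp(m)^{-1}.
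\end{equation}
\end{theorem}

\subsection{}
Let $\mu\subset\Qbar^\times$ be the group of roots of unity of order prime to $\ell$. Reduction modulo $v$, written $x\mapsto\overline{x}$, maps $\mu$ isomorphically onto $\Fbar^\times$. Its inverse is the Teichm\"uller lift $y\mapsto\widetilde y$. For a $v$-adic unit $x$, let $\omega(x)\in\mu$ be the lift of $\overline x$. The map $x\mapsto x/\omega(x)$ is a homomorphism from the divisible group of $v$-adic units of $\Qbar$ onto its subgroup
\[
U=\{x\in\Qbar^\times : x\equiv1\bmod v\}.
\]
Hence $U$ is divisible.

Given a continuous character $\varphi\colon\GK\to\Fbar^\times$, we write $\tphi\colon\GK\to\mu$ for its Teichm\"uller lift, and $\tphi_\fp$ for the restriction of $\tphi\circ\rec_\fp$ to $\OO_\fp^\times$.

\begin{proposition}\label{prop:lift}
Suppose that $\ell\geq5$. For every such $\varphi$ and every integer $k\geq2$, there is a Hecke character $\delta$ of type $k-1$ such that $\overline{\delta(\fp)}=\varphi(\Frob_\fp)$ for all but finitely many $\fp$, and
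\begin{equation}\label{eq:components}
\delta_\fl=\tphi_\fl\,\omega^{k-1},\qquad\qquad
\delta_\fp=\tphi_\fp\quad\text{for }\fp\neq\fl.
\end{equation}
In particular, every $\delta_\fp$ takes its values in $\mu$.
\end{proposition}

\begin{proof}
The group $\OO_K^\times$ has order $2$, $4$ or $6$, so it lies in $\mu$. The rule
\[
\psi(a\OO_K)=a/\omega(a)
\]
therefore defines a homomorphism from the principal fractional ideals prime to $\fl$ to $U$. Since $U$ is divisible, $\psi$ extends to a $U$-valued homomorphism on all fractional ideals prime to $\fl$. By \eqref{eq:hecke}, it is a Hecke character of type~$1$ modulo $\fl$, with $\psi_\fl=\omega$.

By Artin reciprocity, $\alpha(\fp)=\tphi(\Frob_\fp)$ defines a Hecke character of type~$0$ with $\alpha_\fp=\tphi_\fp$ for all $\fp$. As $\psi\equiv1\bmod v$, the product $\delta=\alpha\psi^{k-1}$ has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

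Let $\rho$ be as in Theorem~\ref{thm:main}, and put $k=k(\rho)$.

\subsection{Inertia at $\ell$}
The group $\rho(\GK)$ is cyclic modulo scalars. It is therefore abelian and has a common eigenvector $e$. Choose $\sigma\in\GQ\setminus\GK$. The span of $e$ and $\rho(\sigma)e$ is stable under $\GQ$, so these vectors form a basis, by irreducibility. In this basis, $\rho$ is \emph{diagonal on $\GK$ and antidiagonal outside $\GK$}. The two diagonal characters $\varphi,\varphi'$ of $\GK$ are conjugate under $\sigma$, and $\rho\simeq\Ind_{\GK}^{\GQ}\varphi\simeq\Ind_{\GK}^{\GQ}\varphi'$. Since $\ell$ is odd, the image of $\rho$ has order prime to $\ell$. In particular, $\rho$ is tame at $\ell$.

Let $I\subset\GQ$ be the inertia group at $v$. The fundamental character of level $f$ is the surjection
\[
\theta_f\colon I\to\F_{\ell^f}^\times,\qquad
\tau\mapsto\overline{\tau(\varpi)/\varpi},\qquad\text{where }\varpi^{\ell^f-1}=\ell .
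\]
One has $\theta_1=\theta_2^{\ell+1}=\chi|_I$ \cite[Proposition~8]{Ser72}. If $\ell$ is unramified in $K$ and $\fl$ has residue degree $f$, the tame reciprocity law \cite[Proposition~3]{Ser72} states that
\begin{equation}\label{eq:tame}
\theta_f(\rec_\fl u)=\overline{u}^{\,-1}\qquad\text{for all }u\in\OO_\fl^\times .
\end{equation}

For a tame representation, the weight is defined as follows \cite[\S\S2.1--2.3]{Ser87}. Either $\rho|_I\simeq\theta_1^{b}\oplus\theta_1^{a}$ with $0\leq a\leq b\leq\ell-2$, or $\rho|_I\simeq\theta_2^{b+\ell a}\oplus\theta_2^{a+\ell b}$ with $0\leq a<b\leq\ell-1$. Then $k=1+\ell a+b$, except that $k=\ell$ when $a=b=0$. Our hypothesis $k\leq\ell-1$ thus forces $a=0$ and $b=k-1$, which leaves two cases:
\[
(+)\quad\rho|_I\simeq\theta_1^{k-1}\oplus1,
\qquad\qquad
(-)\quad\rho|_I\simeq\theta_2^{k-1}\oplus\theta_2^{\ell(k-1)} .
\]

\begin{lemma}\label{lem:local}
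If $\ell$ ramifies in $K$, then $\ell\in\{2k-1,2k-3\}$. Otherwise, let $f$ be the residue degree of $\fl$. After exchanging $\varphi$ and $\varphi'$ if necessary, $\varphi|_I=\theta_f^{k-1}$, and $\varphi$ is unramified at any prime above $\ell$ other than $\fl$.
\end{lemma}

\begin{proof}
Choose $t\in I$ such that $x=\theta_2(t)$ generates $\F_{\ell^2}^\times$. Then $A=\rho(t)$ generates $\rho(I)$. In case $(\pm)$, the ratio of the eigenvalues of $A$ is $(x^{\ell\pm1})^{k-1}$, and $x^{\ell\pm1}$ has order $\ell\mp1$. As $0<k-1<\ell\mp1$, the matrix $A$ is not scalar.

If $\ell$ ramifies, then $I\not\subset\GK$, so $A$ is antidiagonal. The ratio of its eigenvalues is then $-1$. Hence $k-1=(\ell\mp1)/2$, which is the first assertion.

If $\ell$ is unramified, then $A$ is diagonal. Let $s$ be a Frobenius element at $v$. By tameness, $\rho(s)A\rho(s)^{-1}=A^\ell$. Since $A$ commutes with no invertible antidiagonal matrix,
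\[
\ell\text{ splits in }K\iff\rho(s)\text{ is diagonal}\iff A^\ell=A\iff\text{case $(+)$ holds.}
\]
Thus $f=1$ in case $(+)$ and $f=2$ in case $(-)$, and we may take $\varphi|_I=\theta_f^{k-1}$. When $\ell$ splits, this leaves $\varphi'|_I=1$, which says that $\varphi$ is unramified at the conjugate of $\fl$.
\end{proof}

\subsection{}
Let $\ff$ be the Artin conductor of $\tphi$. By class field theory, it is the product of the conductors of the $\tphi_\fp$.

\begin{lemma}\label{lem:conductor}
The prime-to-$\ell$ part of $D_K\Norm\ff$ is $N(\rho)$.
\end{lemma}

\begin{proof}
Replace each nonzero entry in the matrices of $\rho$ by its Teichm\"uller lift. This gives the complex representation $\widetilde\rho=\Ind_{\GK}^{\GQ}\tphi$, which has the same kernel as $\rho$. Its Artin conductor is $D_K\Norm\ff$, by the formula for induced representations \cite[Chapitre~VI, \S3]{Ser68}. Any subgroup $H$ of $\GQ/\ker\rho$ has order prime to $\ell$. The projector $|H|^{-1}\sum_{h\in H}\widetilde\rho(h)$ is therefore $v$-integral, and so it has the same rank as its reduction. Thus the $H$-invariants of $\rho$ and $\widetilde\rho$ have the same dimension. Taking for $H$ the ramification groups at a prime $p\neq\ell$, we see that the two conductors have the same exponent at $p$.
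\end{proof}

\subsection{The newform and its invariants}
Assertion (a) is contained in Lemma~\ref{lem:local}. If $\ell$ is unramified in $K$, choose $\varphi$ as in that lemma; otherwise either choice will do. Let $\delta$ be given by Proposition~\ref{prop:lift}. By Theorem~\ref{thm:hecke}, $g=g_\delta=\sum c_mq^m$ is a newform of weight $k$ with CM by $K$. Denote its character by $\varepsilon$ and its level by $M=D_K\Norm\ff_\delta$.

\medskip\noindent\emph{The representation.}
Let $\rho_g$ be the semisimple mod~$v$ representation attached to $g$. It has determinant $\overline\varepsilon\chi^{k-1}$, and trace $\overline{c_p}$ at $\Frob_p$ for $p\nmid\ell M$ \cite[Th\'eor\`eme~6.7]{DS74}. For all but finitely many $p$, we have
\[
\overline{c_p}=\sum_{\Norm\fp=p}\overline{\delta(\fp)}
=\sum_{\Norm\fp=p}\varphi(\Frob_\fp)=\tr\rho(\Frob_p).
\]
By Chebotarev's theorem, $\rho_g$ and $\rho$ have the same trace. They then have the same determinant, because $\ell$ is odd and $2\det B=(\tr B)^2-\tr(B^2)$ for any $2\times2$ matrix $B$. The Brauer--Nesbitt theorem gives $\rho_g\simeq\rho$.

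\medskip\noindent\emph{The character.}
The equality of determinants says that $\overline\varepsilon=\varepsilon(\rho)$. By \eqref{eq:character}, the values of $\varepsilon$ lie in $\mu$, since those of $\varepsilon_K$ and of every $\delta_\fp$ do. Hence $\varepsilon$ is the Teichm\"uller lift of $\varepsilon(\rho)$, which is (b). In particular, the $\ell$-component of the Dirichlet character $\varepsilon$ is trivial.

\medskip\noindent\emph{The level.}
By \eqref{eq:components}, the ideals $\ff_\delta$ and $\ff$ agree away from $\fl$. Lemma~\ref{lem:conductor} then shows that the prime-to-$\ell$ part of $M$ is $N(\rho)$.

Suppose that $\ell$ is unramified in $K$. Lemma~\ref{lem:local} and \eqref{eq:tame} give $\tphi_\fl=\omega^{1-k}$, and $\tphi_\fp=1$ for any other $\fp\mid\ell$. By \eqref{eq:components}, $\delta_\fp=1$ for all $\fp\mid\ell$. Hence $M=N(\rho)$.

Suppose that $\ell$ ramifies in $K$. The $\ell$-component of $\varepsilon_K$ is the Legendre symbol, so by \eqref{eq:character} that of $\varepsilon$ is
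\begin{equation}\label{eq:lpart}
m\longmapsto\Bigl(\frac m\ell\Bigr)\,\delta_\fl(m)^{-1}.
\end{equation}
We have just seen that this character is trivial, so $\delta_\fl\neq1$. On the other hand, $\delta_\fl$ has values in $\mu$, so it kills the pro-$\ell$ group $1+\fl\OO_\fl$. Its conductor is therefore exactly $\fl$. Thus $\ell$ divides each of $\Norm\ff_\delta$ and $D_K$ exactly once, and $M=\ell^2N(\rho)$. Theorem~\ref{thm:main} is proved.\qed

\begin{remark}\label{rem:minimal}
Suppose that $\rho$ arises from any newform $g'$ of weight $k$ with CM by $K$. Then $N'$ divides the level of $g'$. Indeed, $N(\rho)$ divides it by \cite{Car86} and \cite[\S\S1--2]{Car89}. Now let $\ell$ ramify in $K$. By \cite[\S4]{Rib77}, we have $g'=g_{\delta'}$ for a Hecke character $\delta'$ of $K$ of type $k-1$. The character of $g'$ reduces to $\varepsilon(\rho)$, so the character \eqref{eq:lpart} formed with $\delta'$ is trivial modulo $v$. This forces $\delta'_\fl\neq1$, and $\ell^2$ divides $D_K\Norm\ff_{\delta'}$.
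\end{remark}

\section{A numerical example}\label{sec:example}

We return to the first example of \cite[\S4]{BN18}, in which $\rho$ is the mod~$23$ representation of Ramanujan's form $\Delta=q-24q^2+\cdots$. Here $k=12$, $N(\rho)=1$, $K=\Q(\sqrt{-23})$, and $\varphi$ is an unramified cubic character. Since $\omega^{11}$ is the Legendre symbol on $\OO_K/\fl=\F_{23}$, our construction gives
\[
\delta(a\OO_K)=\Bigl(\frac{\overline a}{23}\Bigr)a^{11}.
\]
The form $g_\delta$ has level $23^2$ and trivial character.

Let us compute $c_2$. Take $a=(3+\sqrt{-23})/2$, and write $2\OO_K=\fp\fp'$ with $\fp^3=a\OO_K$. Both $\overline a=6^2$ and $2=5^2$ are squares in $\F_{23}$. Hence
\[
\delta(\fp)\delta(\fp')=2^{11},\qquad
\delta(\fp)^3+\delta(\fp')^3=\operatorname{Tr}_{K/\Q}(a^{11})=24819,
\]
and $c_2=\delta(\fp)+\delta(\fp')$ is a root of $X^3-6144X-24819$. This agrees with the value $-21\xi^2-4\xi+84$, where $\xi^3=6\xi+3$, found by computer in \cite{BN18}. Finally, $\fp$ generates the class group, so $\delta(\fp)$ and $\delta(\fp')$ reduce to the two primitive cube roots of unity. Therefore $c_2\equiv-1\equiv-24\bmod v$, as expected.

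\end{document}
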